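# Nonlocal-in-time diffusion with time-dependent memory: uniqueness, the Feynman–Kac formula, and the sharp regularity of a variable order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Toniazzi and Zhou showed that a Feynman–Kac formula gives a weak solution of a nonlocal-in-time diffusion equation whose memory kernel is $C^1$ in time. They did not prove uniqueness for general time-dependent kernels. We prove existence, uniqueness and the formula for a larger class of kernels, for data in the energy spaces, and with no assumption on transition densities. For the derivative of variable order $\alpha(t)$ we find the sharp condition on the modulus of continuity $\omega$ of $\alpha$, namely $\int_0^1\omega(h)^2\log(1/h)\,dh/h<\infty$. In particular, log-Hölder continuity does not suffice.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be any bounded open set. Put $H=L^2(\Omega)$, $V=H_0^1(\Omega)$ and $V'=H^{-1}(\Omega)$. We study

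$$Du-\Delta u=f\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,\qquad u=\phi\ \text{ for }t<0,\tag{1.1}$$

where

$$Du(t)=\int_{(0,\infty)}\big(u(t)-u(t-r)\big)\rho(t,r)\,\mu(dr).$$

Throughout, $\mu$ is a $\sigma$-finite measure and $\rho:\mathbb R\times(0,\infty)\to[0,\infty)$ is Borel. We assume that $\rho(\cdot,r)$ is uniformly continuous for $\mu$-a.e. $r$, and that

$$\int(1\wedge r)\,\bar\rho(r)\,\mu(dr)<\infty,\qquad \bar\rho(r):=\sup_t\rho(t,r).$$

### 1.1 Previous results

The main theorem of Du, Toniazzi and Zhou [DTZ, Theorem 4.10] takes $\mu(dr)=dr$ and assumes the following.

- (H0): $\rho$ is continuous, $C^1$ in $t$, bounded below by a positive constant for small $r$, and $\int(1\wedge r)\sup_t|\partial_t\rho|\,dr<\infty$.
- (H1): the process generated by $-D$ has transition densities and does not leave $(0,T]$ exactly at $0$.
- $\Omega$ satisfies an exterior cone condition, and $f,\phi$ are bounded and belong to $L^\infty_tV$.

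It states that formula (1.4) below gives a weak solution. Uniqueness is addressed there only for separable kernels $p(t)q(r)$.

For time-independent kernels, well-posedness and uniqueness are studied in [Z, DYZ, A], and stochastic representations in [C, To].

Rough kernels have mainly been studied for operators acting in space. For *constant* order, $L^p$ estimates were proved for Hölder amplitudes in [DJK1] and for Dini amplitudes in [R]. Recently Dong, Jung and Kim [DJK2] proved them for square-Dini amplitudes and showed that this condition is sharp. See also the counterexample to integral ABP estimates in [JX]. For *variable* order, uniqueness in law of symmetric stable-like processes is known under Dini conditions on the order [B, J].

### 1.2 Hypotheses and definitions

We use two alternative hypotheses.

**(A)** The function $\Theta(r):=\sup_{|t-s|\le r}|\rho(t,r)-\rho(s,r)|$ is $\mu$-integrable.

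**(B)** $\mu(dr)=dr$ and $\rho(t,r)=a(t,r)r^{-1-\alpha(t)}$ for $0<r\le1$. Here $0<\alpha_-\le\alpha\le\alpha_+<1$, the function $a$ lies between two positive constants, and

$$\int_0^1\Big(\omega_a(h)^2+\omega_\alpha(h)^2\log\frac1h\Big)\frac{dh}h<\infty.\tag{1.2}$$

In (1.2), $\omega_\alpha$ is the modulus of continuity of $\alpha$, and $\omega_a$ is that of $a(\cdot,r)$, uniformly in $r\le 1$. By rescaling time, the range $r\le1$ can be replaced by any range $r\le r_*$.

(H0) implies (A), because $\Theta(r)\le\min(r\sup_t|\partial_t\rho|,\bar\rho)$. Hypothesis (A) requires no lower bound and allows discrete delays.

A **time process** is a nonincreasing càdlàg process $X$ such that $X_0$ is uniform on $(0,T)$, $X_s-X_0$ is the sum of the jumps up to time $s$, and the jumps of size $-r$ have compensator $\rho(X_{s-},r)\mu(dr)\,ds$.

Time processes exist. Indeed, $-D$ maps $C_c^\infty(\mathbb R)$ into $C_0(\mathbb R)$ and satisfies the positive maximum principle, so its martingale problem has a solution [EK, Theorem 4.5.4]. There is no explosion, since dilated cutoffs $w_n$ satisfy $w_n\to1$ and $Dw_n\to0$ boundedly [EK, Theorem 4.3.8]. The martingale problem identifies the semimartingale characteristics [JS, Theorem II.2.42]. The process of [DTZ], started uniformly, is an example.

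Write $\mathbb E_t=\mathbb E[\,\cdot\mid X_0=t]$ and $\tau=\inf\{s:X_s\le0\}$. Let $P_s$ be the Dirichlet heat semigroup, with $P_\infty=0$.

Under (B), the integral defining the formal adjoint of $D$ need not converge on test functions. We therefore define solutions by approximation. Say that $\phi_n\to\phi$ *boundedly* if $\phi_n$ is bounded in $L^\infty(-\infty,0;H)$ and $\phi_n(t)\to\phi(t)$ in $H$ for a.e. $t<0$.

**Definition.** A function $u\in L^2(0,T;V)$ is a *solution* of (1.1) if there are $u_n\in C_c^\infty(\mathbb R;V)$ such that

- $u_n\to u$ in $L^2(0,T;V)$;
- $(D-\Delta)u_n\to f$ in $L^2(0,T;V')$;
- $u_n|_{(-\infty,0)}\to\phi$ boundedly.

### 1.3 Results

**Theorem 1.** *Assume (A) or (B). For all $f\in L^2(0,T;V')$ and $\phi\in L^\infty(-\infty,0;H)$, problem (1.1) has exactly one solution. It satisfies*

$$\|u\|_{L^2(0,T;V)}\le C\big(\|f\|_{L^2(0,T;V')}+\|\phi\|_{L^\infty(-\infty,0;H)}\big).$$

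*For every time process and a.e. $t\in(0,T)$,*

$$u(t)=\mathbb E_t\big[P_\tau\phi(X_\tau)\big]+\mathbb E_t\int_0^\tau P_sf(X_s)\,ds.\tag{1.3}$$

Let $W^x$ be an independent Brownian motion with generator $\Delta$, started at $x$, with exit time $\tau_\Omega$ from $\Omega$. If $f\in L^2((0,T)\times\Omega)$, Fubini's theorem turns (1.3) into the formula of [DTZ]:

$$u(t,x)=\mathbb E_t\big[\phi(X_\tau,W^x_\tau);\,\tau<\tau_\Omega\big]+\mathbb E_t\int_0^{\tau\wedge\tau_\Omega}f(X_s,W_s^x)\,ds\quad\text{a.e.}\tag{1.4}$$

Under (A) we also have uniqueness of distributional solutions. Set

$$D^*v(t)=\int\big[v(t)\rho(t,r)-v(t+r)\rho(t+r,r)\big]\mu(dr),\qquad F_\phi(t)=\int_{r>t}\phi(t-r)\rho(t,r)\,\mu(dr),$$

and $\|\phi\|_{\mathcal H}^2=\int_0^TF_{\|\phi\|_H^2}\,dt$. Since $\int_0^TF_1\,dt\le\int(r\wedge T)\bar\rho\,d\mu<\infty$, this norm is finite for bounded $\phi$.

**Theorem 2.** *Assume (A), $f\in L^2(0,T;V')$ and $\|\phi\|_{\mathcal H}<\infty$. Then (1.3) defines the unique $u\in L^2(0,T;V)$ such that*

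$$\int_0^Tu\,D^*v\,dt=\int_0^T(\Delta u+f+F_\phi)\,v\,dt\quad\text{in }V'\qquad\text{for all }v\in C_c^\infty(-\infty,T).\tag{1.5}$$

*It satisfies $\|u\|_{L^2(0,T;V)}\le C(\|f\|_{L^2(0,T;V')}+\|\phi\|_{\mathcal H})$. For functions $u$ that are bounded in $V'$ near $t=0$, it suffices to check (1.5) for $v\in C_c^\infty(0,T)$.*

The weak solutions of [DTZ] are defined by (1.5) with $v\in C_c^\infty(0,T)$. So their solution is the only bounded one, for every kernel satisfying (H0).

Some condition at $t=0$ is necessary. For the Marchaud derivative of order $\alpha>1/2$ and a Dirichlet eigenpair $(\lambda,e)$, the function $t_+^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)e$ lies in $L^2(0,T;V)$. Its Laplace transform is $(z^\alpha+\lambda)^{-1}e$, so it solves (1.1) with zero history and a source concentrated at $t=0$.

**Theorem 3.** *Let $\omega$ be a concave modulus of continuity, and let $\mu(dr)=dr$.*

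1. *If $\int_0^1\omega(h)^2\log(1/h)\,dh/h=\infty$, there is $\alpha:\mathbb R\to[2/5,3/5]$ with $\omega_\alpha\le\omega$ such that (a) and (b) below hold for*
$$\rho(t,r)=\frac{\alpha(t)}{\Gamma(1-\alpha(t))}\,r^{-1-\alpha(t)}.\tag{1.6}$$
2. *If $\int_0^1\omega(h)^2dh/h=\infty$ and $\alpha\in(0,1)$ is constant, there is $a$ with $\frac12\le a\le\frac32$ and $\omega_a\le\omega$ such that (a) and (b) hold for $\rho=a\,r^{-1-\alpha}$.*

*(a) For $\phi=0$ and any $f\in L^2(0,T;V')$, every $u\in L^2(0,T;V)$ is a solution. In particular, the estimate of Theorem 1 fails already for smooth functions.*

*(b) There is a Lebesgue null Borel set $Z$ such that every time process almost surely satisfies $X_s\in Z$ for a.e. $s$. Thus (1.4) gives different answers for the a.e. equal sources $1$ and $\mathbf 1_{\mathbb R\setminus Z}(t)$.*

For the variable-order derivative (1.6), the modulus $|\log h|^{-\gamma}$ therefore guarantees well-posedness if and only if $\gamma>1$. The Caputo problem is the case of a constant history.

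**What is new.** Theorems 1 and 2 add uniqueness to the theorem of [DTZ]. They remove (H1), the cone condition and differentiability in $t$, and they enlarge both data classes. To my knowledge, the threshold for the order in (1.2) and its sharpness are new. This condition is strictly weaker than Dini continuity: a Dini modulus has $\omega(h)\log(1/h)$ bounded, while $(\log\frac1h\,\log\log\frac1h)^{-1}$ is admissible and not Dini.

I do not claim the square-Dini threshold for the amplitude at constant order, which is due to [DJK2]. Theorem 3(2) shows that the stochastic representation itself breaks down at that threshold.

The proofs adapt Friedrichs' commutator argument, symbol smoothing (see [Ta]), and the Stroock–Varadhan device of mollifying an occupation measure [SV]. The counterexamples are modelled on the classical proof that Riesz products are singular; compare [FK].

## 2. Scalar estimates under (A)

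Unadorned norms and inner products are those of $L^2(\mathbb R)$. Put

$$\delta_ru=u-u(\cdot-r),\qquad D_r=\rho(\cdot,r)\delta_r,\qquad \|g\|_{(h)}=\Big\|\sup_{|y|\le h}|g(\cdot+y)|\Big\|\ \ge\|g\|.$$

By Minkowski's inequality, $D:W^{1,p}(\mathbb R)\to L^p(\mathbb R)$ is bounded for $1\le p\le\infty$. We write $\zeta_h=h^{-1}\zeta(\cdot/h)$ and $\operatorname{osc}(h,r)=\sup_{|t-s|\le h}|\rho(t,r)-\rho(s,r)|$.

**Lemma 2.1.** *Let $\zeta\in C_c^\infty(-1,1)$ and $K_hu=\zeta_h*u$. Then*

$$\|K_hu\|_{(h)}\le C\|u\|,\qquad\|[D_r,K_h]u\|_{(h)}\le C\operatorname{osc}(h\wedge r,r)\,\|u\|.$$

*Proof.* Let $M_hu(t)=h^{-1}\int_{|y|\le2h}|u(t-y)|\,dy$. Then $\|M_hu\|_{(h)}\le C\|u\|$, which gives the first bound. With $k_t(y)=\zeta_h(y)(\rho(t,r)-\rho(t-y,r))$, we have

$$[D_r,K_h]u(t)=\int k_t(y)\,\delta_ru(t-y)\,dy=\int\big(k_t(y)-k_t(y-r)\big)u(t-y)\,dy.$$

If $h\le r$, the first integral is bounded by $C\operatorname{osc}(h,r)(M_hu(t)+M_hu(t-r))$.

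If $r\le h$, then $\operatorname{osc}(2h,r)\le3(h/r)\Theta(r)$. Hence

$$|k_t(y)-k_t(y-r)|\le Crh^{-2}\operatorname{osc}(2h,r)+Ch^{-1}\Theta(r)\le Ch^{-1}\Theta(r),$$

and this difference vanishes for $|y|>2h$. So the second integral is bounded by $C\Theta(r)M_hu(t)$. ∎

From now on fix $0\le\zeta\in C_c^\infty(0,1)$ with integral one, and put $J_hu=\zeta_h*u$. Under (A), Lemma 2.1 and dominated convergence give

$$\|[D,J_h]u\|_{(h)}\le c_h\|u\|,\qquad \sup_h c_h<\infty,\qquad c_h\to0\ \text{ as }h\to0.\tag{2.1}$$

**Lemma 2.2.** *Assume (A), and let $\vartheta_\gamma=\int e^{-\gamma r}\Theta\,d\mu$ for $\gamma\ge0$.*

*(i) Let $\lambda>\vartheta_0$, and let $I=\mathbb R$ or $I=(0,\infty)$. Then $\lambda\|w\|\le2\|(\lambda+D)w\|$ for $w\in C_c^\infty(\mathbb R)$, and $(\lambda+D)C_c^\infty(I)$ is dense in $L^2(I)$.*

*(ii) Let $m(t)=e^{-\gamma t}\mathbf 1_{(0,T)}(t)$. For $p\in\{1,2\}$, $\lambda>0$ and $w\in C_c^\infty(0,\infty)$,*

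$$(\lambda-\vartheta_\gamma)\|w\|_{L^p(m)}\le\|(\lambda+D)w\|_{L^p(m)}.$$

*Proof.* (i) For $w\in W^{1,1}$,

$$\int Dw\,dt=\iint w(t)\big(\rho(t,r)-\rho(t+r,r)\big)\,dt\,\mu(dr)\ge-\vartheta_0\|w\|_{L^1}.$$

Let $\chi:\mathbb R\to[0,1]$ be Lipschitz and nondecreasing, and let $v\in H^1$. Since $2v(t)v(t-r)\le v(t)^2+v(t-r)^2$, we have $2v\,\delta_r(\chi v)\ge\delta_r(\chi v^2)$. Therefore

$$\langle(\lambda+D)(\chi v),v\rangle\ge\frac\lambda2\int\chi v^2\,dt.\tag{2.2}$$

The choice $\chi=1$ gives the estimate.

Suppose $g\in L^2(I)$, extended by zero, is orthogonal to $(\lambda+D)C_c^\infty(I)$. Then it is orthogonal to $(\lambda+D)w$ for every $w\in H^1(\mathbb R)$ vanishing outside $I$. Take $\chi$ vanishing outside $I$, $v=J_h^*g$ and $w=J_h(\chi v)$. This gives

$$0=\langle(\lambda+D)(\chi v),v\rangle+\langle[D,J_h](\chi v),g\rangle.$$

Let $h\to0$. By (2.1) and (2.2), $\int\chi g^2=0$. Hence $g=0$.

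(ii) For $t>0$ we have $m(t+r)\le e^{-\gamma r}m(t)$, so

$$m(t)\rho(t,r)-m(t+r)\rho(t+r,r)\ge-e^{-\gamma r}\Theta(r)m(t).$$

Thus $\int mD(|w|^p)\ge-\vartheta_\gamma\int m|w|^p$. By convexity, $p|w|^{p-1}\operatorname{sgn}(w)Dw\ge D(|w|^p)$. Multiply $(\lambda+D)w$ by $m|w|^{p-1}\operatorname{sgn}w$, integrate, and use Hölder's inequality. ∎

## 3. Reduction of (B) to (A)

**Proposition 3.1.** *Assume (B). Then $D=D^\sharp+D^\flat$, where $D^\sharp$ has a kernel satisfying (A) and the following holds. For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $u\in C_c^\infty(\mathbb R)$ and $0<h\le1$,*

$$\|D^\flat u\|+\|D^\flat J_hu\|_{(h)}\le\varepsilon\|D^\sharp u\|+C_\varepsilon\|u\|.\tag{3.1}$$

*Moreover, $\|u\|_{H^{\alpha_-}}\le C(\|D^\sharp u\|+\|u\|)$.*

*Proof.* **Step 1: smoothing on doubly exponential blocks.** Fix $\kappa>0$ with $\beta:=\alpha_++\kappa<1$. For $n\ge0$ let $r_n=2^{1-2^n}$ and $I_n=(r_{n+1},r_n]$. For $r\in I_n$ we have $r_n\le\sqrt{2r}$ and $\log(1/r)\le2^{n+1}$. Put

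$$\varepsilon_n=2^n\omega_\alpha(r_n^\kappa),\qquad\eta(r)=\omega_a\big((2r)^{\kappa/2}\big).$$

For $n\ge1$ we have $\int_{r_n^\kappa}^{r_{n-1}^\kappa}\log(1/h)\,dh/h\ge c4^n$. So (1.2) gives

$$\sum_n\varepsilon_n^2+\int_0^1\eta(r)^2\frac{dr}r<\infty.\tag{3.2}$$

Mollify in $t$, setting $\alpha_n=J_{r_n^\kappa}\alpha$ and $a_n(\cdot,r)=J_{r_n^\kappa}a(\cdot,r)$. For $r\in I_n$ define

$$\ell_r(t)=a_n(t,r)\,r^{-\alpha_n(t)},\qquad\rho^\sharp(t,r)=\ell_r(t)/r,$$

and let $\rho^\sharp=0$ for $r>1$. Let $D^\sharp$ and $D_r^\sharp$ be the corresponding operators.

For $r\in I_n$ we have $|a-a_n|\le\eta(r)$ and $|\partial_ta_n|\le Cr_n^{-\kappa}$. Also $|\alpha-\alpha_n|\le2^{-n}\varepsilon_n$ and $|\alpha_n'|\le C2^{-n}\varepsilon_nr_n^{-\kappa}$. Consequently, for $0<r\le1$,

$$\ell_r(t)\asymp r^{-\alpha(t)},\qquad|\partial_t\log\ell_r|\le Cr^{-\kappa}.\tag{3.3}$$

In particular $\ell_r(t)\asymp\ell_r(s)$ when $|t-s|\le2r$. Moreover $|\partial_t\rho^\sharp|\le Cr^{-1-\beta}$. So $\rho^\sharp$ satisfies (A), and Lemma 2.1 gives

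$$\|[D_r^\sharp,K_h]u\|_{(h)}\le C(h\wedge r)\,r^{-1-\beta}\|u\|.\tag{3.4}$$

For $r\in I_n$, put $\theta_n(r)=2^{-n-1}\log(1/r)\in[0,1]$. Then

$$\rho-\rho^\sharp=(a-a_n)r^{-1-\alpha}+\rho^\sharp\sum_{k\ge1}\frac{\big(2^{n+1}(\alpha-\alpha_n)\big)^k}{k!}\,\theta_n(r)^k.$$

Write $D^\sharp[\theta]=\int\theta(r)D_r^\sharp\,dr$. We obtain the pointwise bound

$$|D^\flat u|\le C\int_0^1\eta\,|D_r^\sharp u|\,dr+\sum_{n\ge0}\sum_{k\ge1}\frac{(2\varepsilon_n)^k}{k!}\big|D^\sharp[\theta_n^k\mathbf 1_{I_n}]u\big|+\int_1^\infty\bar\rho\,|\delta_ru|\,dr.$$

Apply this to $u$ and to $J_hu$. In the second case, commute $J_h$ to the left using (3.4), and use $\|J_hg\|_{(h)}\le C\|g\|$. This bounds the left side of (3.1) by a constant times

$$\mathcal N=\|u\|+\int_0^1\eta(r)z(r)\frac{dr}r+\sum_n\varepsilon_nb_n,$$

where

$$z(r)=\|\ell_r\delta_ru\|,\qquad b_n=\sup_{|\theta|\le\mathbf 1_{I_n}}\|D^\sharp[\theta]u\|.$$

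Let $|\cdot|_*$ be the norm of $L^2((0,1),dr/r)$, and let $M=\|D^\sharp u\|+\|u\|$. We will prove

$$|z|_*^2+\sum_nb_n^2\le CM^2.\tag{3.5}$$

This suffices. By (3.2), (3.5) and Cauchy–Schwarz, the blocks $I_n$ with $n\ge n_0$ contribute $o(1)M$ to $\mathcal N$ as $n_0\to\infty$. The other terms are at most $C_{n_0}\|u\|$. The Sobolev bound follows from $z(r)\ge cr^{-\alpha_-}\|\delta_ru\|$.

**Step 2: Littlewood–Paley estimates.** Choose a real even $\psi\in C_c^\infty(-1,1)$ with mean zero and $\int_0^\infty\hat\psi(h)^4dh/h=1$. Let $Q_hu=\psi_h*u$. Plancherel's theorem gives Calderón's formula

$$u=Ru+\int_0^1Q_h^4u\,\frac{dh}h,\qquad\|Ru\|_{H^1}\le C\|u\|,\tag{3.6}$$

and the two mutually dual bounds

$$\int_0^1\|Q_hg\|^2\frac{dh}h\le C\|g\|^2,\qquad\Big\|\int_0^1Q_hg_h\frac{dh}h\Big\|^2\le C\int_0^1\|g_h\|^2\frac{dh}h.\tag{3.7}$$

Put $y_j(h)=\|\ell_hQ_h^ju\|$ for $j=1,2$. These functions are $O(h^{1-\alpha_+})$, so $|y_j|_*<\infty$. By (3.3), $\|\ell_hQ_hg\|\le C\|\ell_hg\|$, and

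$$\|\ell_r\delta_rg\|\le C(h/r)^{\alpha_-}\|\ell_hg\|\qquad(h\le r\le1).\tag{3.8}$$

For $r\le h$ we have $|\delta_rQ_hg|\le C(r/h)M_hg$ and $\ell_r\le C(h/r)^{\alpha_+}\ell_h$. Hence, for all $r,h\le1$,

$$\|\ell_r\delta_rQ_hg\|\le C\,\Pi(r,h)\|\ell_hg\|,\qquad\Pi(r,h):=\min\{(r/h)^{1-\alpha_+},(h/r)^{\alpha_-}\}.\tag{3.9}$$

With (3.6), this gives $z(r)\le Cr^{1-\alpha_+}\|u\|+C\int_0^1\Pi(r,h)y_2(h)\,dh/h$. Young's inequality on the multiplicative group yields $|z|_*\le C(|y_2|_*+\|u\|)$.

Since $\psi$ has mean zero, $|Q_hg(t)|^2\le Ch^{-1}\int_{-h}^h|g(t)-g(t-r)|^2dr$. Multiply by $\ell_h^2$, integrate, and translate $t$ in the part $r<0$:

$$\|\ell_hQ_hg\|^2\le\frac Ch\int_0^h\|\ell_h\delta_rg\|^2dr.\tag{3.10}$$

As $\ell_h\le C\ell_r$ for $r\le h$, we get $y_1(h)^2\le Ch^{-1}\int_0^hz(r)^2dr$. Altogether,

$$|y_1|_*\le C|z|_*\le C(|y_2|_*+\|u\|).\tag{3.11}$$

**Step 3: an energy estimate at each scale.** Let $v=Q_hu$ and $m_r=\ell_h\,\rho^\sharp(\cdot,r)$. Use (3.10) and the identity $|\delta_rv|^2=2v\,\delta_rv-\delta_r(v^2)$ to get

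$$c\,y_2(h)^2\le\int_0^{h^\kappa}\!\!\int m_r|\delta_rv|^2dt\,dr
=2\Big\langle\ell_hv,\int_0^{h^\kappa}\!D_r^\sharp v\,dr\Big\rangle+\int v(t)^2\!\int_0^{h^\kappa}\!\big(m_r(t+r)-m_r(t)\big)dr\,dt.$$

Set $\nu=(1-\kappa)\alpha_-$. For $r\le h^\kappa$ we have $r(h^{-\kappa}+r^{-\kappa})\le2$, so (3.3) gives

$$|m_r(t+r)-m_r(t)|\le C(h^{-\kappa}+r^{-\kappa})\,\ell_h(t)\ell_r(t).$$

The integral of the right side over $(0,h^\kappa)$ is at most $Ch^{-\kappa\alpha(t)}\ell_h(t)\le Ch^\nu\ell_h(t)^2$.

By (3.8), $\int_{h^\kappa}^1\|D_r^\sharp v\|\,dr\le Ch^\nu y_1(h)$. By (3.4), $\|D^\sharp v\|\le\|Q_hD^\sharp u\|+Ch^{1-\beta}\|u\|$. Therefore

$$y_2(h)^2\le Cy_1(h)\big(\|Q_hD^\sharp u\|+h^{1-\beta}\|u\|\big)+Ch^\nu y_1(h)^2.$$

Integrate against $dh/h$ and use (3.7). For any $h_0\in(0,1)$,

$$|y_2|_*^2\le CM|y_1|_*+Ch_0^\nu|y_1|_*^2+C_{h_0}\|u\|^2.$$

Insert (3.11) and take $h_0$ small. This gives $|y_2|_*\le CM$, and hence $|z|_*\le CM$.

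**Step 4: almost orthogonality of the blocks.** Let $|\theta|\le\mathbf 1_{I_n}$ and $L=D^\sharp[\theta]$. By (3.6),

$$Lu=\int_0^1Q_hLQ_h^3u\,\frac{dh}h+\int_0^1[L,Q_h]Q_h^3u\,\frac{dh}h+LRu.$$

Put $\Pi_n(h)=\int_{I_n}\Pi(r,h)\,dr/r$, so that $\sum_n\Pi_n\le C$. By (3.9), $\|LQ_h^3u\|\le C\Pi_n(h)y_2(h)$. Estimate the three terms by (3.7), (3.4) and (3.6) respectively:

$$b_n\le C|\Pi_ny_2|_*+C\|u\|\int_{I_n}r^{-\beta}\Big(1+\log\frac1r\Big)dr.$$

Thus $\sum_nb_n^2\le C(|y_2|_*^2+\|u\|^2)\le CM^2$. This proves (3.5). ∎

## 4. The time process

In this section (A) or (B) holds, and $X$ is any time process. We do not assume that $X$ is Markov. Let $\lambda_1>0$ be the first Dirichlet eigenvalue, and define

$$U_\lambda g(t)=\mathbb E_t\int_0^\tau e^{-\lambda s}g(X_s)\,ds,\qquad0<t<T.$$

For $w\in C_b^1(\mathbb R)$ and $\lambda>0$, the compensation formula gives Dynkin's formula

$$w(t)=\mathbb E_t[e^{-\lambda\tau}w(X_\tau)]+U_\lambda(\lambda+D)w(t)\quad\text{for a.e. }t\in(0,T).\tag{4.1}$$

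The same holds with $\tau$ replaced by $\infty$. Compensation also gives, for Borel $\varphi\ge0$,

$$\mathbb E_t[e^{-\lambda\tau}\varphi(X_\tau);\,X_\tau<0]=U_\lambda F_\varphi(t).\tag{4.2}$$

**Proposition 4.1.** *For every $\lambda>0$, the operator $U_\lambda$ is well defined and bounded on $L^2(0,T)$, and the restrictions of $(\lambda+D)C_c^\infty(0,\infty)$ are dense in $L^2(0,T)$. For $\lambda\ge\lambda_1$ we have $\|U_\lambda\|\le C/\lambda$. Under (A), this last bound also holds on $L^1(0,T)$.*

*Proof.* Under (A), put $D^\sharp=D$ and $D^\flat=0$. In both cases let $E_h=D^\flat J_h+[D^\sharp,J_h]$. For $u\in C_c^\infty(\mathbb R)$ write $g=(\lambda+D^\sharp)u$. For large $\lambda$, Lemma 2.2(i) gives $\|u\|\le2\|g\|/\lambda$ and $\|D^\sharp u\|\le3\|g\|$. By (2.1) and (3.1), there is $\lambda_*\ge\lambda_1$ such that

$$\|D^\flat u\|+\|E_hu\|_{(h)}\le\tfrac12\|g\|\qquad(\lambda\ge\lambda_*,\ h\le1).\tag{4.3}$$

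*The occupation measure has an $L^2$ density.* Fix $\lambda\ge\lambda_*$. Let $\sigma$ be the finite measure $\sigma(k)=\mathbb E\int_0^\infty e^{-\lambda s}k(X_s)\,ds$, and let $\sigma_h(t)=\int\zeta_h(s-t)\sigma(ds)$. Then $\sigma_h\in L^2$, and $|\sigma(k)|\le\|k\|_{(h)}\|\sigma_h\|$ for continuous $k$.

We have $J_hg=(\lambda+D)J_hu-E_hu$ pointwise. Dynkin's formula and (4.3) give

$$|\langle g,\sigma_h\rangle|=\Big|\frac1T\int_0^TJ_hu\,dt-\sigma(E_hu)\Big|\le C\|g\|+\tfrac12\|g\|\|\sigma_h\|.$$

The functions $g$ are dense in $L^2(\mathbb R)$, so $\|\sigma_h\|\le2C$. Letting $h\to0$ shows that $\sigma\in L^2$. Since $\|U_\lambda k\|_{L^1(0,T)}\le T\sigma(|k|)$, the operator $U_\lambda$ respects a.e. equality and is bounded from $L^2$ to $L^1$.

*The case $\lambda\ge\lambda_*$.* By Lemma 2.2(i) and (4.3), the map $g\mapsto D^\flat u$, for $u\in C_c^\infty(0,\infty)$, extends to an operator $K$ on $L^2(0,\infty)$ of norm at most $\frac12$. Since $(\lambda+D)u=(1+K)g$, the range $(\lambda+D)C_c^\infty(0,\infty)$ is dense in $L^2(0,\infty)$, and $\lambda\|u\|\le4\|(\lambda+D)u\|$.

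By (4.1), $u=U_\lambda(\lambda+D)u$ on $(0,T)$. Density and Fatou's lemma give $\|U_\lambda\|\le4/\lambda$ on $L^2(0,T)$.

*The case $\lambda<\lambda_*$.* We first show that $U=U_{\lambda_*}$ has spectral radius at most $1/\lambda_*$.

Under (A), Lemma 2.2(ii) bounds the norm of $U$ on $L^2(m)$ by $(\lambda_*-\vartheta_\gamma)^{-1}$. This norm is equivalent to the usual one, and $\vartheta_\gamma\to0$ as $\gamma\to\infty$.

Under (B), Proposition 3.1 and Sobolev embedding show that $U$ maps $L^2$ boundedly to $L^p$ for some $p>2$. Hence $\|\mathbf 1_IU\|\le C|I|^{1/2-1/p}$ for intervals $I$. Partition $(0,T)$ into short intervals. Since $X$ is nonincreasing, $U$ is block triangular, and its diagonal blocks have arbitrarily small norm. So its spectral radius is zero.

It follows that $A_\lambda=1-(\lambda_*-\lambda)U$ is invertible for $0<\lambda<2\lambda_*$. For $u\in C_c^\infty(0,\infty)$ we have $(\lambda+D)u=A_\lambda(\lambda_*+D)u$ on $(0,T)$. This proves density of the range. It also proves $U_\lambda=UA_\lambda^{-1}$ for $\lambda_*\le\lambda<2\lambda_*$.

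Applied to a bounded function, both sides of this identity are analytic in $\lambda\in(0,2\lambda_*)$. So the identity holds on that whole interval, and it extends to $L^2$ by monotone convergence. On $[\lambda_1,\lambda_*]$, the uniform bound follows from $|U_\lambda k|\le U_{\lambda_1}|k|$.

Finally, under (A), choose $\gamma$ with $\vartheta_\gamma\le\lambda_1/2$. The $L^1$ bound follows from Lemma 2.2(ii), density and monotone convergence. ∎

The next lemma replaces the second half of (H1).

**Lemma 4.2.** *If $N\subset(-\infty,0]$ is Lebesgue null, then $\mathbb P(\tau<\infty,\ X_\tau\in N)=0$.*

*Proof.* For $N\subset(-\infty,0)$, Tonelli's theorem gives $F_{\mathbf 1_N}=0$ a.e. The claim then follows from (4.2) and Proposition 4.1. It remains to treat $N=\{0\}$.

Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_\varepsilon=\chi(\cdot/\varepsilon)$. Let $\sigma'$ be the finite measure on $(0,T)$ given by $\sigma'(k)=T^{-1}\int_0^TU_{\lambda_1}k\,dt$. By (4.1),

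$$\mathbb E[e^{-\lambda_1\tau};\,X_\tau=0]\le\varepsilon/T+\lambda_1\sigma'(\chi_\varepsilon)+\sigma'(|D\chi_\varepsilon|).$$

The first two terms tend to zero as $\varepsilon\to0$. We show that the third does too.

Under (A), $\sigma'$ has a bounded density, and $\|D\chi_\varepsilon\|_{L^1}\le C\int(r\wedge\varepsilon)\bar\rho\,d\mu\to0$.

Under (B), $D\chi_\varepsilon(t)\to0$ for every $t>0$. Also $|\delta_r\chi_\varepsilon(t)|\le C(1\wedge r/t)$ uniformly in $\varepsilon$. Thus, on $(0,T)$,

$$|D\chi_\varepsilon(t)|\le Ct^{-\alpha(t)}\le C(1+F_1(t)).$$

By (4.2), $\sigma'(F_1)\le1$, so dominated convergence applies. ∎

## 5. Proofs of Theorems 1 and 2

Let $(\lambda_j,e_j)$ be the Dirichlet eigenpairs, with $(e_j)$ an orthonormal basis of $H$. Write $f_j,\phi_j$ for coordinates, and $S(f,\phi)$ for the right side of (1.3).

**The source term.** Since $\|P_s\|_{V'\to V'}\le e^{-\lambda_1s}$, Proposition 4.1 shows that $S(f,0)(t)$ exists as a Bochner integral in $V'$ for a.e. $t$. Moreover,

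$$\|S(f,0)\|_{L^2(0,T;V)}^2=\sum_j\lambda_j\|U_{\lambda_j}f_j\|_{L^2}^2\le C\sum_j\lambda_j^{-1}\|f_j\|_{L^2}^2=C\|f\|_{L^2(0,T;V')}^2.\tag{5.1}$$

**The history term under (A).** By Cauchy–Schwarz, Lemma 4.2 and (4.2),

$$\big(\mathbb E_t[e^{-\lambda\tau}|\varphi(X_\tau)|]\big)^2\le U_\lambda F_{\varphi^2}(t).$$

Taking $\lambda=\lambda_1$ and $\varphi=\|\phi\|_H$ shows that $S(0,\phi)(t)$ exists in $H$ for a.e. $t$. Taking $\varphi=\phi_j$ and using the $L^1$ bound of Proposition 4.1 gives

$$\|S(0,\phi)\|_{L^2(0,T;V)}^2\le\sum_j\lambda_j\|U_{\lambda_j}F_{\phi_j^2}\|_{L^1}\le C\|\phi\|_{\mathcal H}^2.\tag{5.2}$$

**The history term under (B).** If $X_0=t$ and $\tau\le s$, then the sum of $1\wedge(r/t)$ over the jump sizes $r$ up to time $s$ is at least $1$. Hence

$$\mathbb P_t(\tau\le s)\le s\int(1\wedge r/t)\,\bar\rho\,dr\le Cs\,t^{-\alpha_+}.$$

It follows that $\mathbb E_t\tau^{-1/2}\le Ct^{-\alpha_+/2}$, which belongs to $L^2(0,T)$. Since $\|P_s\|_{H\to V}\le s^{-1/2}$,

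$$\|S(0,\phi)(t)\|_V\le\mathbb E_t\big[\tau^{-1/2}\|\phi(X_\tau)\|_H\big]\le Ct^{-\alpha_+/2}\|\phi\|_{L^\infty(-\infty,0;H)}.\tag{5.3}$$

So in both cases $S$ satisfies the estimate of Theorem 1. By (5.1)–(5.3), Lemma 4.2 and dominated convergence, it also has the following continuity property.

**(C)** If $f_n\to f$ in $L^2(0,T;V')$ and $\phi_n\to\phi$ boundedly, then $S(f_n,\phi_n)\to S(f,\phi)$ in $L^2(0,T;V)$.

*Proof of Theorem 1.* For $w\in C_c^\infty(\mathbb R;V)$, apply (4.1) to each coordinate with $\lambda=\lambda_j$. This gives

$$w=S\big((D-\Delta)w,\ w|_{(-\infty,0]}\big)\quad\text{a.e. on }(0,T).\tag{5.4}$$

By (C), every solution equals $S(f,\phi)$. This proves uniqueness, the estimate and (1.3).

For existence, choose $\phi_n\in C_c^\infty((-\infty,0);V)$ converging boundedly to $\phi$. Such a sequence is obtained by spectral projection, cutoff and mollification. By the density statement in Proposition 4.1, applied to finitely many coordinates, there are $w_n\in C_c^\infty((0,\infty);V)$ with

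$$\|(D-\Delta)w_n-(f-D\phi_n)\|_{L^2(0,T;V')}\le1/n.$$

Put $u_n=\phi_n+w_n$. Then $(D-\Delta)u_n\to f$ in $L^2(0,T;V')$. By (5.4) and (C), $u_n\to S(f,\phi)$ in $L^2(0,T;V)$. ∎

*Proof of Theorem 2.* The integrand defining $D^*v(t)$ is bounded in absolute value by

$$\bar\rho(r)|v(t)-v(t+r)|+\Theta(r)|v(t+r)|.\tag{5.5}$$

So $D^*v$ is bounded for test functions $v$. For $w\in C_c^\infty(\mathbb R;V)$ and $v\in C_c^\infty(-\infty,T)$, translating $t$ for each fixed $r$ gives

$$\int_0^Tw\,D^*v\,dt=\int_0^T(Dw+F_w)\,v\,dt.$$

By Cauchy–Schwarz, $\|F_\phi\|_{L^1(0,T;H)}\le C\|\phi\|_{\mathcal H}$. For bounded $\phi$, pass to the limit along the approximations of Theorem 1. This shows that $S(f,\phi)$ satisfies (1.5). General $\phi$ follows by truncation and (5.2). The estimate follows from (5.1) and (5.2).

For uniqueness, let $y$ be the $j$-th coordinate of the difference of two solutions of (1.5), extended by zero outside $(0,T)$. Testing with $v=\zeta_h(t-\cdot)$ for $t<T$ gives

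$$(\lambda_j+D)J_hy=[D,J_h]y\quad\text{on }(0,T).$$

Since $J_hy\in C_c^\infty(0,\infty)$, formula (4.1) gives $J_hy=U_{\lambda_j}[D,J_h]y$ on $(0,T)$. The right side tends to zero in $L^2(0,T)$ by (2.1). Hence $y=0$.

Finally, suppose that $u$ is bounded in $V'$ near $0$ and satisfies (1.5) for test functions in $C_c^\infty(0,T)$. Let $v\in C_c^\infty(-\infty,T)$, and take $\chi_\varepsilon$ as in Lemma 4.2. Both sides of (1.5) depend only on the values of the test function on $(0,\infty)$. So (1.5) holds for $v(1-\chi_\varepsilon)$. By (5.5),

$$\|D^*(v\chi_\varepsilon)\|_{L^1}\le C\int\big((r\wedge\varepsilon)\bar\rho+\varepsilon\Theta\big)d\mu\to0.$$

Also $D^*(v\chi_\varepsilon)$ vanishes for $t>\varepsilon$. Letting $\varepsilon\to0$ gives (1.5) for $v$. ∎

## 6. Proof of Theorem 3

"Periodic" means $2\pi$-periodic unless a period is specified. We use the product bound

$$|D(bu)-bDu|(t)\le\|u\|_\infty\int_0^\infty|\delta_rb(t)|\,\rho(t,r)\,dr.\tag{6.1}$$

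**Lemma 6.1.** *Let $\rho$ be periodic in $t$. Suppose there are smooth periodic functions $u_n$, continuous periodic functions $G_n$ with means $c_n$, and $q\in(0,1)$ such that:*

*(i) $\|G_n\|_\infty\le C$, $\ \|u_n\|_\infty+\|Du_n-G_n\|_\infty\le Cq^n$, and $\sum c_n^2=\infty$;*

*(ii) for all $l<n$ there is a smooth periodic $b$ with*

$$\|G_l-b\|_\infty+\|D(bu_n)-bDu_n\|_\infty+\Big|\int_0^{2\pi}b\,(G_n-c_n)\,dt\Big|\le Cq^{n-l}.$$

*Then (a) and (b) of Theorem 3 hold.*

*Proof.* For large $n$ set

$$s_n=\sum_{k\le n}c_k^2,\qquad v_n=\frac1{s_n}\sum_{k\le n}c_ku_k,\qquad g_n=\frac1{s_n}\sum_{k\le n}c_kG_k.$$

By (i), $\|v_n\|_\infty+\|Dv_n-g_n\|_\infty\le C/s_n\to0$. By (ii), $|\int_0^{2\pi}(G_l-c_l)(G_n-c_n)\,dt|\le Cq^{|n-l|}$. Therefore

$$\int_0^{2\pi}|g_n-1|^2dt\le C/s_n.\tag{6.2}$$

Let $w,\chi\in C_c^\infty((0,\infty);V)$. Then $w+v_n\chi\to w$ in $L^2(0,T;V)$. By (6.1) and (6.2),

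$$(D-\Delta)(w+v_n\chi)\to(D-\Delta)w+\chi\quad\text{in }L^2(0,T;V').$$

So the graph of $D-\Delta$ on $C_c^\infty((0,\infty);V)$ is dense in $L^2(0,T;V)\times L^2(0,T;V')$. This is (a).

For a time process, let $\sigma(k)=\mathbb E\int_0^\infty e^{-s}k(X_s)\,ds$. Dynkin's formula gives $|\sigma(Dw)|\le2\|w\|_\infty$ for $w\in C_b^1$. For $l<n$, conditions (i) and (ii) then give

$$\sigma(G_lG_n)=\sigma\big(D(bu_n)\big)+O(q^{n-l})=O(q^{n-l}).$$

Hence $\sigma(g_n^2)\le C/s_n$. Choose $n_i$ with $\sum_i1/s_{n_i}<\infty$, and let $Z=\{t:g_{n_i}(t)\to0\}$. Then $\sigma(\mathbb R\setminus Z)=0$ for every time process. By (6.2), $g_{n_i}\to1$ Lebesgue a.e., so $Z$ is null. This is (b). ∎

### Variable order

**Construction.** For $n\ge1$ let $N_n=2^{2^n}$, $L_n=\log N_n$, and

$$\omega_n=\min\{\omega(1/N_n),\,1/L_n\},\qquad d_n=\omega_n-\omega_{n+1}\ge0.$$

Splitting the divergent integral at the points $1/N_n$ gives $\sum(L_n\omega_n)^2=\infty$. Since $L_n\omega_n=\sum_{m\ge n}2^{n-m}L_md_m$, Young's inequality gives $\sum(L_nd_n)^2=\infty$.

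Fix a small $c\in(0,1)$. Put $\varepsilon_n=cL_nd_n$ if $L_nd_n\ge1/n$, and $\varepsilon_n=0$ otherwise. Then $0\le\varepsilon_n\le c$ and $\sum\varepsilon_n^2=\infty$. Define

$$\alpha(t)=\frac12+\sum_{n\ge1}\frac{\varepsilon_n}{L_n}\cos N_nt.$$

For small $c$, this function and all partial sums take values in $[2/5,3/5]$.

**Modulus of continuity.** The terms with $N_nh>1$ contribute at most $2c\sum_{N_nh>1}d_n\le2c\,\omega(h)$ to $\omega_\alpha(h)$.

Among the remaining terms, let $p$ be the last index with $\varepsilon_p\ne0$, if there is one. Then

$$\sum_{n<p}d_nN_n\le CN_p^{1/2}\le CN_p/(pL_p)\le Cd_pN_p.$$

So these terms contribute at most $Cc\,hN_p\,\omega(1/N_p)$, which is at most $Cc\,\omega(h)$ by concavity. Thus $\omega_\alpha\le\omega$ for small $c$.

**Condition (i).** Let $\alpha^{(n)}$ be the partial sum of $\alpha$ over $m<n$, including the constant $\frac12$. Put

$$A_n(t)=(iN_n)^{-\alpha^{(n)}(t)},\qquad u_n=\operatorname{Re}\big(A_ne^{iN_nt}\big).$$

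Then $|A_n|\le N_n^{-2/5}$. Since $\|(\alpha^{(n)})'\|_\infty\le CN_n^{1/2}/L_n$, we also have $|A_n'|\le CN_n^{-2/5}N_n^{1/2}$.

For the kernel (1.6), $D(e^{iNt})=(iN)^{\alpha(t)}e^{iNt}$, and

$$\int_0^\infty\big(1\wedge N_n^{1/2}r\big)\rho(t,r)\,dr\le CN_n^{3/10}.\tag{6.3}$$

By (6.1),

$$Du_n=\operatorname{Re}\big[(iN_n)^{\alpha-\alpha^{(n)}}e^{iN_nt}\big]+O(N_n^{-1/10}).$$

As $|\alpha-\alpha^{(n)}|\le C2^{-n}$, this equals $G_n+O(2^{-n})$, where

$$G_n(t)=\cos(N_nt)\,\exp\Big(\sum_{m\ge n}2^{n-m}\varepsilon_m\cos N_mt\Big).$$

Write $G_n$ as a product of two factors. The first, $\cos(N_nt)e^{\varepsilon_n\cos N_nt}$, has mean at least $\varepsilon_n/2$ and derivative $O(N_n)$. The second takes values in $[e^{-1},e]$ and has period $2\pi/N_n^2$. Hence $c_n\ge\varepsilon_n/(2e)-C/N_n$, and so $\sum c_n^2=\infty$. Thus (i) holds with $q=\frac12$.

**Condition (ii).** For $l<n$, obtain $b$ from $G_l$ by restricting the sum in the exponent to $m<n$. Then $\|G_l-b\|_\infty\le C2^{l-n}$, $\|b\|_\infty\le C$ and $\|b'\|_\infty\le CN_n^{1/2}$.

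By (6.1) and (6.3), $\|D(bu_n)-bDu_n\|_\infty\le CN_n^{-1/10}$. Since $G_n$ has period $2\pi/N_n$, integration by parts gives $|\int_0^{2\pi}b(G_n-c_n)\,dt|\le CN_n^{-1/2}$. Lemma 6.1 now proves part 1.

### Variable amplitude

Let $\varepsilon_m=c\,\omega(2^{-m})$ for $m\ge1$, so that $\sum\varepsilon_m^2=\infty$. Define

$$a(t,r)=1+\varepsilon_m\cos2^mt\quad\text{for }2^{-m-1}<r\le2^{-m},$$

and $a=1$ for $r>\frac12$. By concavity, $\varepsilon_m\min(2,2^mh)\le2c\,\omega(h)$. So for small $c$ we have $\omega_a\le\omega$ and $\frac12\le a\le\frac32$.

Put $\gamma_k=\int_{2^{k-1}}^{2^k}(1-e^{-iy})y^{-1-\alpha}dy$ for $k\in\mathbb Z$. Then $\operatorname{Re}\gamma_0>0$ and $|\gamma_k|\le C2^{-\nu|k|}$, where now $\nu=\min(\alpha,1-\alpha)$. For $u_n=2^{-n\alpha}\cos2^nt$,

$$G_n:=Du_n=\operatorname{Re}\Big[e^{i2^nt}\Big(\sum_{k\in\mathbb Z}\gamma_k+\sum_{m\ge1}\varepsilon_m\gamma_{n-m}\cos2^mt\Big)\Big].$$

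Its mean is $c_n=\frac12\varepsilon_n\operatorname{Re}\gamma_0$. Its Fourier coefficients are bounded in $\ell^1$, and its nonzero frequencies have modulus at least $2^{n-1}$.

For $l<n$, obtain $b$ from $G_l$ by keeping only the terms with $m\le(n+l)/2$. Then $\|G_l-b\|_\infty\le C2^{-\nu(n-l)/2}$, $\|b\|_\infty\le C$ and $\|b'\|_\infty\le C2^{(n+l)/2}$.

By (6.1), $\|D(bu_n)-bDu_n\|_\infty\le C2^{-\alpha(n-l)/2}$. Integration by parts gives $|\int_0^{2\pi}b(G_n-c_n)\,dt|\le C2^{-(n-l)/2}$. So Lemma 6.1 applies with $q=2^{-\nu/2}$, which proves part 2. ∎

## References

- [A] M. Allen, *Uniqueness for weak solutions of parabolic equations with a fractional time derivative*, arXiv:1705.03959.
- [B] R. F. Bass, *Uniqueness in law for pure jump Markov processes*, Probab. Theory Related Fields 79 (1988).
- [C] Z.-Q. Chen, *Time fractional equations and probabilistic representation*, Chaos Solitons Fractals 102 (2017).
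- [DJK1] H. Dong, P. Jung, D. Kim, *Boundedness of non-local operators with spatially dependent coefficients and $L_p$-estimates for non-local equations*, arXiv:2111.04029.
- [DJK2] H. Dong, P. Jung, D. Kim, *Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients*, arXiv:2611.31039.
- [DTZ] Q. Du, L. Toniazzi, Z. Zhou, *Stochastic representation of solution to nonlocal-in-time diffusion*, arXiv:1810.08788.
- [DYZ] Q. Du, J. Yang, Z. Zhou, *Analysis of a nonlocal-in-time parabolic equation*, Discrete Contin. Dyn. Syst. Ser. B 22 (2017).
- [EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [FK] E. B. Fabes, C. E. Kenig, *Examples of singular parabolic measures and singular transition probability densities*, Duke Math. J. 48 (1981).
- [J] P. Jin, *Uniqueness in law for stable-like processes of variable order*, arXiv:1802.01151.
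- [JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
- [JX] Y. Jiang, L. Xu, *A counterexample to integral Aleksandrov–Bakelman–Pucci estimates for a nonlocal operator*, arXiv:2610.16162.
- [R] J. Ryu, *Sobolev regularity for nondivergence form nonlocal equations with irregular kernels*, arXiv:2611.20875.
- [SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
- [Ta] M. E. Taylor, *Pseudodifferential Operators and Nonlinear PDE*, Birkhäuser, 1991.
- [To] L. Toniazzi, *Stochastic solutions for space-time fractional evolution equations on bounded domain*, arXiv:1805.02464.
- [Z] R. Zacher, *Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces*, Funkcial. Ekvac. 52 (2009).
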